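\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\title{Equivariant compression, random walks and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group and let $X$ be a Banach space
whose modulus of smoothness has power type $p$. Naor and Peres proved
that the equivariant compression exponent $\alpha_X^\#(G)$ and the
speed exponent $\beta^*(G)$ satisfy
$\alpha_X^\#(G)\le \frac{1}{p\beta^*(G)}$. We give a short proof of
this theorem from first principles. If a fixed translation is inserted
between consecutive steps of the random walk, then the $p$th moment of
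the displacement is an even convex function of the translation, so it
is smallest for the original walk. For one particular translation this
moment is bounded by a one-step induction. The comparison loses no
constant factor, and it also shows that for $2\le q<\infty$ the Markov
type $2$ constant of $L_q$ is at most $\sqrt{q-1}$.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite group with identity $e$, a finite symmetric
generating set $S$, and left-invariant word metric $d_G$. A mapping
$f$ from $G$ to a Banach space $X$ is {\em equivariant} if
$f(g)=g(x_0)$ for some action of $G$ on $X$ by affine isometries and
some $x_0\in X$. Such a mapping is automatically Lipschitz. The
{\em equivariant compression exponent} $\alpha_X^\#(G)$ is the
supremum of those $\alpha\ge 0$ for which some equivariant $f$ and
some $c>0$ satisfy
\begin{equation}\label{eq:compression}
\|f(g)-f(h)\|\ge c\,d_G(g,h)^\alpha\qquad\text{for all distinct }g,h\in G.
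\end{equation}
Let $\sigma_1,\sigma_2,\ldots$ be independent and uniformly
distributed on $S$, so that $W_t=\sigma_1\cdots\sigma_t$ is the simple
random walk on $G$. The {\em speed exponent} $\beta^*(G)$ is the
supremum of those $\beta\ge0$ for which some choice of $S$ and some
$c>0$ satisfy
\begin{equation}\label{eq:speed}
\E\left[d_G(W_t,e)\right]\ge c\,t^\beta\qquad\text{for all }t\ge 1.
\end{equation}
Finally, for $1\le p\le 2$, the space $X$ has {\em modulus of
smoothness of power type $p$} if for some $C<\infty$,
\begin{equation}\label{eq:modulus}
\frac{\|x+y\|+\|x-y\|}{2}\le 1+C\|y\|^p\qquad
\text{for all }x,y\in X\text{ with }\|x\|=1.
\end{equation}
For instance, when $1\le q<\infty$ this holds for $L_q$ with
$p=\min\{q,2\}$.

Guentner and Kaminker~\cite{GK04} showed that a group with
$\alpha^\#_{L_2}(G)>\frac12$ must be amenable. Austin, Naor and
Peres~\cite{ANP09} bounded the compression of amenable groups in terms
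of the speed of random walks, by means of Ball's notion of Markov
type~\cite{Ball92}. Our purpose is to simplify the proof of the
following result, which is Theorem 1.1 of~\cite{NP08} and applies to
all finitely generated groups.

\begin{thm}[Naor and Peres]\label{thm:main}
If the modulus of smoothness of $X$ has power type $p$, then
$$
\alpha_X^\#(G)\le\frac{1}{p\beta^*(G)}.
$$
\end{thm}

The theorem reduces quickly to the estimate
$\E\left[\|f(W_t)\|^p\right]=O(t)$. In~\cite{NP08} this estimate is
obtained by adapting the method of Naor, Peres, Schramm and
Sheffield~\cite{NPSS06}, which descends from the forward-backward
decomposition of Lyons and Zheng~\cite{LZ88}. An identity for cocycles
is proved by induction and rearranged into a forward martingale, a
randomly rotated backward martingale and two boundary terms. These are
separated, and Pisier's martingale inequality~\cite{Pisier75} is
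invoked. A shorter argument is given in~\cite{NP08} for Hilbert space,
but it depends on the inner product. We know of no other earlier proof
of the general case. The extensions to other step
distributions~\cite{NP11} and to locally compact groups~\cite{LP25}
follow the original argument, and the recent amenability criterion
of~\cite{BG26} quotes its conclusion.

The estimate is easy when $f(e)=0$ and the drift $v=\E[f(W_1)]$
vanishes; see~\cite{LP25} for this harmonic case. In
Section~\ref{sec:proof} we cancel the drift by brute force, inserting
a translation by $v$ between consecutive steps of the walk. This
changes the walk, but there is no need to compute or estimate the
change: {\em inserting a fixed translation can only increase the
moments of the displacement}. That fact, Lemma~\ref{lem:even}, holds
in every Banach space and follows by taking the inverse of a product
of isometries. The proof thus needs no cocycle identity, has no
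boundary terms, and quotes no martingale inequality. Smoothness enters
through one application of a two-point inequality.

The use of time reversal, and the vector $v$, come
from~\cite{NPSS06,NP08}; Remark~\ref{rem:relation} describes the exact
relation between the two proofs. Lemma~\ref{lem:even} can be viewed as
a Banach space counterpart of the orthogonality between functionals
that are even and odd under time reversal, familiar from the work of
De Masi, Ferrari, Goldstein and Wick~\cite{DFGW89}.

In Section~\ref{sec:markov}, which is not needed for
Theorem~\ref{thm:main}, we apply the same argument to reversible
Markov chains and improve the Markov type constants
of~\cite{NPSS06}. Section~\ref{sec:questions} contains two questions.

\section{Inserting translations into a random walk}\label{sec:proof}

The notation $\lesssim$ stands for an inequality up to a positive
factor independent of the time $t$. Fix an action of $G$ on $X$ by
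affine isometries, and use the same letter for a group element and the
isometry by which it acts. Moving the origin to the base point $x_0$
does not affect~\eqref{eq:compression}, so it is enough to consider
the orbit map
$$
f(g)=g(0).
$$

Condition~\eqref{eq:modulus} implies that for some $L<\infty$,
\begin{equation}\label{eq:two}
\|x+y\|^p+\|x-y\|^p\le 2\|x\|^p+2L^p\|y\|^p\qquad\text{for all }x,y\in X.
\end{equation}
This is the standard reformulation of smoothness from
\cite[Proposition 7]{BCL94}, which is also the starting point
of~\cite{NP08}. For completeness we verify it in
Remark~\ref{rem:two}. The least admissible $L$ is denoted $S_p(X)$.

\begin{thm}\label{thm:moment}
If $X$ satisfies~\eqref{eq:two}, then for every $t\ge1$,
$$
\E\left[\|f(W_t)\|^p\right]\le
\big(1+2S_p(X)^p(t-1)\big)\,\E\left[\|f(W_1)\|^p\right].
$$
\end{thm}

This contains Theorem 2.1 of~\cite{NP08}. Indeed, for $X\neq\{0\}$ we
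have $S_p(X)\ge1$, so our factor is at most $2S_p(X)^p\,t$, while the
factor there is $\frac{4^p}{2^{p-1}-1}S_p(X)^p\,t\ge16S_p(X)^p\,t$. We
first deduce Theorem~\ref{thm:main}, in the same way as~\cite{NP08}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that~\eqref{eq:compression} and~\eqref{eq:speed} hold. All
word metrics on $G$ are bi-Lipschitz equivalent, so we may take both
inequalities to refer to the same $S$. We must show that
$p\alpha\beta\le1$. Since $d_G(W_t,e)\le t$ we have $\beta\le1$, which
settles the case $p\alpha\le1$. If $p\alpha>1$, then Jensen's
inequality and Theorem~\ref{thm:moment} give
$$
t^{p\alpha\beta}\lesssim\big(\E\left[d_G(W_t,e)\right]\big)^{p\alpha}
\le\E\left[d_G(W_t,e)^{p\alpha}\right]
\lesssim\E\left[\|f(W_t)\|^p\right]\lesssim t,
$$
and we conclude by letting $t\to\infty$.
\end{proof}

We turn to Theorem~\ref{thm:moment}. For $u\in X$ let
$\tau_u(x)=x+u$, and define a random affine isometry $A_t^u$ of $X$
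and a function $\Phi_t:X\to[0,\infty)$ by
$$
A_t^u=\sigma_1\tau_u\sigma_2\tau_u\cdots\tau_u\sigma_t,
\qquad
\Phi_t(u)=\E\left[\|A_t^u(0)\|^p\right].
$$
In particular $\Phi_t(0)=\E\left[\|f(W_t)\|^p\right]$.

\begin{lem}\label{lem:even}
The function $\Phi_t$ is convex and even. Consequently
$\Phi_t(0)\le\Phi_t(u)$ for every $u\in X$.
\end{lem}

\begin{proof}
Each $\sigma_j$ is affine, so $A_t^u(0)$ is an affine function of $u$,
and $\Phi_t$ is convex. Because the $\sigma_j$ are i.i.d.\ and
symmetric, the inverse
$$
(A_t^u)^{-1}=\sigma_t^{-1}\tau_{-u}\cdots\tau_{-u}\sigma_2^{-1}\tau_{-u}\sigma_1^{-1}
$$
is distributed as $A_t^{-u}$. An isometry and its inverse move the
origin by the same distance, so $\Phi_t(u)=\Phi_t(-u)$. Hence
$\Phi_t(0)\le\frac12\Phi_t(u)+\frac12\Phi_t(-u)=\Phi_t(u)$.
\end{proof}

The other ingredient is an uncentered form of the usual one-step
estimate in smooth spaces (compare~\cite{Pisier75,Ball92,NPSS06}).

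\begin{lem}\label{lem:step}
For every $z\in X$ and every random vector $Y$ taking finitely many
values in $X$,
$$
\E\left[\|z-Y\|^p\right]\le\|z-\E[Y]\|^p+2S_p(X)^p\,\E\left[\|Y\|^p\right].
$$
\end{lem}

\begin{proof}
Using~\eqref{eq:two}, and then the convexity of $\|\cdot\|^p$ twice,
\begin{align*}
\E\left[\|z-Y\|^p\right]-2S_p(X)^p\,\E\left[\|Y\|^p\right]
&\le2\|z\|^p-\E\left[\|z+Y\|^p\right]\\
&\le2\|z\|^p-\|z+\E[Y]\|^p\le\|z-\E[Y]\|^p.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Let $\sigma$ be uniform on $S$ and independent of the $\sigma_j$. Put
$Y=\sigma^{-1}(0)$, which is distributed as $f(W_1)$, and put
$v=\E[Y]$. Since $\sigma$ is an isometry taking $Y$ to $0$,
Lemma~\ref{lem:step} shows that for every $x\in X$,
$$
\E\left[\|\sigma(x+v)\|^p\right]=\E\left[\|x+v-Y\|^p\right]
\le\|x\|^p+2S_p(X)^p\,\E\left[\|Y\|^p\right].
$$
Apply this with $x=A_t^v(0)$ and average over
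$\sigma_1,\ldots,\sigma_t$. As $\sigma\tau_vA_t^v$ is distributed as
$A_{t+1}^v$, the result is
$$
\Phi_{t+1}(v)\le\Phi_t(v)+2S_p(X)^p\,\E\left[\|Y\|^p\right].
$$
We have $\Phi_1(v)=\E\left[\|Y\|^p\right]$, so by
Lemma~\ref{lem:even} and induction,
\[
\E\left[\|f(W_t)\|^p\right]=\Phi_t(0)\le\Phi_t(v)
\le\big(1+2S_p(X)^p(t-1)\big)\,\E\left[\|Y\|^p\right].\qedhere
\]
\end{proof}

\begin{remark}\label{rem:two}
Here is a proof that~\eqref{eq:modulus} implies~\eqref{eq:two}. Define
$a,b$ by $\|x\pm y\|=a\pm b$. Then $|b|\le\|y\|$ and
$\|x\|\le a\le\|x\|+\|y\|$. Since $p\le2$,
$$
\frac{\|x+y\|^p+\|x-y\|^p}{2}\le(a^2+b^2)^{p/2}\le a^p+\|y\|^p.
$$
If $\|y\|\ge\|x\|$ then $a^p\le4\|y\|^p$. Otherwise rescale so that
$\|x\|=1$. Then $1\le a\le2$, and~\eqref{eq:modulus} yields
$a^p\le a^2\le1+3(a-1)\le1+3C\|y\|^p$. Thus~\eqref{eq:two} holds with
$L^p=1+\max\{4,3C\}$.\fin
\end{remark}

\begin{remark}\label{rem:relation}
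To compare with~\cite{NP08}, let $\pi(g)$ be the linear part of $g$.
Expanding the product gives
$$
A_t^u(0)=f(W_t)+\sum_{j=1}^{t-1}\pi(W_j)u.
$$
In terms of the forward and backward martingale sums $M_t$ and $N_t$
of~\cite{NP08}, one finds that $A_t^{-v}(0)=M_t+v$ and
$A_t^v(0)=-\pi(W_t)(N_t+v)$. Their decomposition can therefore be
recovered from the fact that $u\mapsto A_t^u(0)$ is affine, and the
two proofs rest on the same symmetry. Leaving the product unexpanded
is what makes the computations unnecessary. Placing translations only
between steps is what removes the boundary terms, and with them the
loss in the constant.\fin
\end{remark}

\section{Better constants and Markov type}\label{sec:markov}

Let $K_p(X)$ be the least $K\ge 0$ such that
\begin{equation}\label{eq:K}
\E\left[\|z-Y\|^p\right]\le\|z-\E[Y]\|^p+K\,\E\left[\|Y\|^p\right]
\end{equation}
for all $z$ and $Y$ as in Lemma~\ref{lem:step}. That lemma says that
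$K_p(X)\le2S_p(X)^p$. It was our only use of smoothness, so
Theorem~\ref{thm:moment} holds with $K_p(X)$ in place of $2S_p(X)^p$.
The self-improvement argument of Ball~\cite{Ball92} (see
also~\cite{NPSS06}) gives a second bound on this constant.

\begin{lem}\label{lem:K}
If $1<p\le2$ and $X$ satisfies~\eqref{eq:two}, then
$K_p(X)\le\frac{S_p(X)^p}{2^{p-1}-1}$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:two} with $x=z-Y/2$ and $y=Y/2$, take expectations,
and use~\eqref{eq:K} for $Y/2$. This gives
$$
\E\left[\|z-Y\|^p\right]\le2\left\|z-\tfrac12\E[Y]\right\|^p-\|z\|^p
+2^{1-p}\big(K_p(X)+S_p(X)^p\big)\,\E\left[\|Y\|^p\right].
$$
By convexity the first two terms on the right contribute at most
$\|z-\E[Y]\|^p$. Therefore
$K_p(X)\le2^{1-p}\big(K_p(X)+S_p(X)^p\big)$, and the claim follows
because $K_p(X)$ is finite.
\end{proof}

For Hilbert space we obtain
$\E\left[\|f(W_t)\|^2\right]\le t\,\E\left[\|f(W_1)\|^2\right]$, which
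is an equality when $\mathbb Z$ acts on $\mathbb R$ by translations.
The same constants are valid for Markov chains.

\begin{thm}\label{thm:markov}
Assume that $X$ satisfies~\eqref{eq:two}. Let $\{Z_t\}_{t\ge0}$ be a
stationary reversible Markov chain on a finite set $\Omega$, and let
$F:\Omega\to X$. Then for every $t\ge1$,
$$
\E\left[\|F(Z_t)-F(Z_0)\|^p\right]\le
\big(1+K_p(X)(t-1)\big)\,\E\left[\|F(Z_1)-F(Z_0)\|^p\right].
$$
\end{thm}

\begin{proof}
For $u:\Omega\to X$ set
$$
D_t^u=F(Z_t)-F(Z_0)+\sum_{j=1}^{t-1}u(Z_j),\qquad
\Psi_t(u)=\E\left[\|D_t^u\|^p\right].
$$
Reversing the path $(Z_0,\ldots,Z_t)$ preserves its law and turns
$D_t^u$ into $-D_t^{-u}$. So the convex function $\Psi_t$ is even, and
is minimized at $0$. Let $(a_{ij})$ be the transition matrix, and put
$v(i)=F(i)-\sum_ja_{ij}F(j)$ and $Y=F(Z_t)-F(Z_{t+1})$. Then
$D_{t+1}^v=D_t^v+v(Z_t)-Y$, and $v(Z_t)$ is the mean of $Y$ given
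$Z_0,\ldots,Z_t$. Using~\eqref{eq:K} conditionally, with
$z=D_t^v+v(Z_t)$, and then stationarity, we get
$$
\Psi_{t+1}(v)\le\Psi_t(v)+K_p(X)\,\E\left[\|F(Z_1)-F(Z_0)\|^p\right].
$$
The theorem follows, since
$\Psi_1(v)=\E\left[\|F(Z_1)-F(Z_0)\|^p\right]$ and
$\Psi_t(0)\le\Psi_t(v)$.
\end{proof}

The Markov type $p$ constant $M_p(X)$ is the least $M$ for which the
inequality of Theorem~\ref{thm:markov} always holds with the factor
$M^pt$. Lemma~\ref{lem:K} and Theorem~\ref{thm:markov} show that
$M_2(X)\le S_2(X)$. Since $S_2(L_q)\le\sqrt{q-1}$ for $2\le q<\infty$
by~\cite{BCL94}, it follows that in this range
\begin{equation}\label{eq:Lq}
M_2(L_q)\le\sqrt{q-1}.
\end{equation}
The bound obtained in~\cite{NPSS06} is $4\sqrt{q-1}$.

\section{Discussion and questions}\label{sec:questions}

Inequality~\eqref{eq:Lq} is an equality for $q=2$. We do not know
whether this persists for larger $q$.

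\begin{ques}
What is the exact value of $M_2(L_q)$ for $2<q<\infty$?
\end{ques}

Our induction bounds the increments of $\Phi_t(v)$, and says nothing
about the individual increments of $\Phi_t(0)$.

\begin{ques}
In the setting of Theorem~\ref{thm:moment}, is there a constant $B$,
depending only on $p$ and $S_p(X)$, such that for all $t\ge1$,
$$
\E\left[\|f(W_{t+1})\|^p\right]\le
\E\left[\|f(W_t)\|^p\right]+B\,\E\left[\|f(W_1)\|^p\right]\quad?
$$
\end{ques}

\end{document}
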